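\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fY}{\mathfrak{Y}}

\begin{document}

\title{Monotone Feedback Forces the Kaplan--Yorke Symmetry in Delay Equations and Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every periodic solution of $\dot x(t)=f(x(t),x(t-1))$ satisfies $x(t-2)=-x(t)$ if $f$ is continuous, even and locally Lipschitz in its first argument, and odd and weakly monotone in its second. L\'opez-Nieto proved this for $f\in C^2$ with $\partial_2f\neq0$. The Lipschitz condition cannot be dropped. We obtain the same symmetry for systems of any dimension with an even, strictly convex potential and a symmetric distribution of delays of invertible total mass. For these systems we express the unstable dimension of a periodic orbit through a Morse index. If the potential is analytic with positive definite Hessian, then every bounded solution converges to zero or to a single periodic solution. The proofs use Lyapunov functionals in place of the zero number.
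\end{abstract}

\section{Introduction}
This article shows that the symmetry of Kaplan and Yorke captures all periodic solutions under symmetric monotone feedback, without smoothness or strict monotonicity, and also for systems with several delays.

\subsection{Motivation}
We study two delay differential equations (DDEs). The first is the scalar equation
\begin{align}\label{dde}
\dot x(t)=f(x(t),x(t-1)),
\end{align}
where $f$ has the \textit{even-odd symmetry}
\begin{align}\label{evenodd}
f(-u,v)=f(u,v)=-f(u,-v).
\end{align}
The second is the system
\begin{align}\label{sys}
\dot x(t)=\int_{[0,2]}\dd\eta(s)\,\nabla G(x(t-s)),\qquad x(t)\in\R^d,
\end{align}
where $\eta$ is a finite Borel measure with values in the real $d\times d$ matrices. Solutions are continuous on $[-1,\infty)$, resp.\ $[-2,\infty)$, and satisfy the equation for $t\geq0$. \textit{Periodic solutions} are nonconstant by convention.

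If $f$ is smooth and $\partial_2f\neq0$, then counting sign changes gives \eqref{dde} a Poincar\'e--Bendixson theory \cite{MPSe}. These hypotheses exclude feedback that saturates or has a dead zone. Approximating such feedback does not settle the matter, because a degenerate periodic orbit may disappear under perturbation. The theory does not cover \eqref{sys} either, already in the case of one variable and two delays.

\subsection{Dimension reduction}
Kaplan and Yorke \cite{KaYo} constructed periodic solutions by imposing the \textit{symmetry Ansatz}
\begin{align}\label{ansatz}
x(t-2)=-x(t).
\end{align}
Under \eqref{ansatz}, the pair $(u,v)=(x(t),x(t-1))$ turns \eqref{dde} into the planar ordinary differential equations (ODEs)
\begin{align}\label{ode}
\dot u=f(u,v),\qquad \dot v=-f(v,u).
\end{align}
The question is whether this reduction misses any periodic solution. L\'opez-Nieto \cite[Theorem 1.3]{LN20} proved that it does not if $f\in C^2$, $\partial_2f\neq0$, and the period map of \eqref{ode} is constant on no interval. In \cite[Section 2]{LN25} he removed the last of these three conditions. We weaken the other two to well-posedness and weak monotonicity, and we answer the same question for \eqref{sys}.

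\subsection{Main results}
Let $\fY^+$ consist of the continuous functions $f:\R^2\to\R$ that satisfy \eqref{evenodd}, are nondecreasing in $v$, and are Lipschitz in $u$ uniformly on bounded subsets of $\R^2$. Put $\fY^-:=-\fY^+$ and $\fY:=\fY^+\cup\fY^-$. The Lipschitz condition is the usual one for uniqueness in the initial value problem of \eqref{dde}.

\begin{theorem}[periodic solutions of scalar equations]\label{T1}
Consider the DDE \eqref{dde} with $f\in\fY$.
\begin{enumerate}
\item[(i)] Every periodic solution satisfies \eqref{ansatz}. For some integer $n\geq1$, its minimal period is
\begin{align}\label{period}
p=\frac{4}{4n-1}\quad\text{if } f\in\fY^+,\qquad p=\frac{4}{4n-3}\quad\text{if } f\in\fY^-.
\end{align}
\item[(ii)] Every bounded solution converges to a constant or satisfies $x(t)+x(t-2)\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the periodic solutions of \eqref{dde} are exactly the first components of the nonconstant solutions of \eqref{ode} with $(u,v)(t+1)=(-v,u)(t)$. The vector field \eqref{ode} need not be Lipschitz, and it may have open sets of equilibria. Both happen for $f(u,v)=-\operatorname{sgn}(v)(2+\cos u)\max\{|v|-1,0\}^{1/2}$.
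\end{remark}

For the system \eqref{sys} we assume that
\begin{gather}
G\in C^1(\R^d,\R)\text{ is even and strictly convex},\label{HG}\\
\eta(2-S)=\eta(S)^{\mathsf T}\text{ for Borel sets }S\subset[0,2],\qquad N:=\eta([0,2])\text{ is invertible}.\label{Heta}
\end{gather}
In particular, $N$ is symmetric. We put no sign condition on $\eta$. For $d=1$, assumption \eqref{HG} says that $G'$ is continuous, odd, and strictly increasing.

\begin{theorem}[periodic solutions of systems]\label{T2}
Consider the DDE \eqref{sys} under the assumptions \eqref{HG}--\eqref{Heta}.
\begin{enumerate}
\item[(i)] Every periodic solution satisfies \eqref{ansatz}.
\item[(ii)] Every bounded solution satisfies $x(t)+x(t-2)\to0$ as $t\to\infty$.
\item[(iii)] Let $G$ be real analytic with positive definite Hessian. Then, for every bounded solution $x$, there is a solution $x^*$ with the symmetry \eqref{ansatz}, possibly zero, such that $x(t)-x^*(t)\to0$ as $t\to\infty$.
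\end{enumerate}
\end{theorem}

\begin{remark}\label{Rconvex}
If $G$ is convex but not strictly convex, then $x(t)+x(t-2)$ is still constant along each periodic solution, so $4$ is a period. We do not know whether analyticity is needed in (iii).
\end{remark}

We turn to local stability. Let $\cH$ be the Hilbert space of locally square integrable functions $\phi:\R\to\R^d$ with $\phi(t-2)=-\phi(t)$. Its inner product is $\langle\phi,\psi\rangle:=\int_0^2\phi\cdot\psi\,\dd t$ and its norm is $\|\cdot\|$. Each $\phi\in\cH$ has exactly one primitive in $\cH$, namely $\partial^{-1}\phi(t):=\frac12\int_{t-2}^t\phi(s)\,\dd s$. We define
\begin{align}\label{defT}
(T\phi)(t):=\int_{[0,2]}\dd\eta(s)\,(\partial^{-1}\phi)(t-s).
\end{align}
A continuous function $x\in\cH$ solves \eqref{sys} if and only if $x=T\nabla G(x)$.

Let $G\in C^2$ and let $x^*$ be such a solution. Then $B(t):=\nabla^2G(x^*(t))$ has period $2$. We write $L$ for the time-$2$ solution operator on $\cC:=C^0([-2,0],\R^d)$ of the linearization
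\begin{align}\label{lin}
\dot\xi(t)=\int_{[0,2]}\dd\eta(s)\,B(t-s)\xi(t-s).
\end{align}
The \textit{unstable dimension} $i(x^*)$ is the total algebraic multiplicity of the eigenvalues of $L$ with modulus greater than one. A periodic solution is \textit{hyperbolic} if the eigenvalues of modulus one have total algebraic multiplicity one. Since $L^2$ is a power of the monodromy operator, these are the usual notions.

\begin{theorem}[local stability in systems]\label{T3}
Assume \eqref{HG}--\eqref{Heta} and let $G\in C^2$ have positive definite Hessian. Let $x^*$ be zero or a periodic solution of \eqref{sys}. Then $A:=B^{-1}-T$ is self-adjoint on $\cH$ and
\begin{align}\label{index}
i(x^*)=m^-(A)+m^+(N),
\end{align}
where $m^-$ and $m^+$ count negative and positive eigenvalues with multiplicity. The only possible eigenvalue of $L$ on the unit circle is $-1$. It is semisimple with multiplicity $\dim\ker A$. In particular, a periodic solution is hyperbolic if and only if $\dim\ker A=1$.
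\end{theorem}

\begin{remark}
Let $G^*$ be the convex conjugate of $G$. The operator $A$ is the Hessian at $\nabla G(x^*)$ of the \textit{dual action}
\begin{align}\label{Psi}
\Psi(\phi):=\int_0^2G^*(\phi(t))\,\dd t-\frac12\langle\phi,T\phi\rangle.
\end{align}
Its Morse index $m^-(A)$ takes over the role of the period map in \cite[Theorem 1.5]{LN20}.
\end{remark}

\subsection{Equations with several delays}
Kaplan and Yorke also proposed the equation
\begin{align}\label{KYn}
\dot x(t)=-\sum_{k=1}^{n-1}g(x(t-k)),\qquad n\geq2,
\end{align}
and conjectured the existence of solutions with $x(t-n)=-x(t)$. Nussbaum \cite{Nu} proved their conjecture. Rescaling time puts \eqref{KYn} in the form \eqref{sys} with $\eta=-\frac n2\sum_{k}\delta_{2k/n}$. Theorem \ref{T2} therefore supplies a converse: \textit{if $g$ is continuous, odd, and strictly increasing, then every periodic solution of \eqref{KYn} satisfies $x(t-n)=-x(t)$.} Sublinear negative feedback gives more.

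\begin{corollary}\label{Cor}
In the setting of Theorem \ref{T3}, let $N$ be negative definite and $\nabla G(x)=o(|x|)$ as $|x|\to\infty$. Then all solutions of \eqref{sys} are bounded. If $i(0)>0$, then there is a periodic solution with unstable dimension zero.
\end{corollary}

For instance, take $g=r\arctan$. For all $n\geq 2$ and $r>0$, every solution of \eqref{KYn} converges to zero or to a single solution of period $2n$.

\subsection{Sharpness and examples}
The following examples show why the hypotheses are there.
\begin{enumerate}
\item \textit{Lipschitz continuity.} The function $f(u,v)=-\pi|1-u^2|^{1/2}v$ meets all other requirements of $\fY^-$. Given $\ell>2$, set $x(t)=\cos\pi t$ on $[0,1]$, $x(t)=-1$ on $[1,\ell]$, and $x(t+\ell)=-x(t)$. This solves \eqref{dde} with minimal period $2\ell>4$.
\item \textit{Monotonicity.} For odd nonmonotone feedback, secondary bifurcations break the symmetry \eqref{ansatz}; see \cite{DoLa}.
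\item \textit{Invertibility of $N$.} For $G(x)=x^2/2$ and $\eta=\frac\pi4(\delta_0-2\delta_1+\delta_2)$, the function $1+\cos(\pi t/2)$ solves \eqref{sys}.
\item \textit{The potential.} Let $0<\theta<\pi/2$ and $\omega=\theta+\pi/2$. The map $g(x)=\omega\ee^{i\theta}x$ on $\mathbb C=\R^2$ is odd and strictly monotone, but it is not a gradient. The solution $\ee^{i\omega t}$ of $\dot x(t)=-g(x(t-1))$ violates \eqref{ansatz}.
\end{enumerate}
In the last example, a rotated version of the symmetry survives. This is a general fact, and it allows for instantaneous feedback.

\begin{proposition}[rotated feedback]\label{Prop}
Let $U$ be $\R^d$ or an open ball about $0$, and let $R$ be an orthogonal matrix. Let $H\in C^1(U\times U,\R)$ be strictly convex in its second argument, with $H(-R^2v,u)=H(u,v)$. If a solution of
\begin{align}\label{rot}
\dot x(t)=R\,\nabla_2H(x(t),x(t-1))
\end{align}
stays in a compact subset of $U$, then $x(t)+R^2x(t-2)\to0$ as $t\to\infty$.
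\end{proposition}

An example is Hara's equation \cite{Ha},
\[
\dot x(t)=-\alpha(1-|x(t)|^2)\,\ee^{i\theta}x(t-1),\qquad x\in\mathbb C,\quad\alpha>0,\quad|\theta|<\pi/2.
\]
Here $U$ is the unit disk, $R=-\ee^{i\theta}$, and $H=-\frac\alpha2(1-|u|^2)(1-|v|^2)$. Let $|x(0)|<1$ and $\rho:=1-|x|^2$. Then $\dot\rho=2\alpha\rho\,x(t)\cdot(\ee^{i\theta}x(t-1))$, so $\rho$ stays positive, and $|x(t)-x(t-1)|\leq\alpha\ee^{2\alpha}\rho(t)$ for $t\geq2$. As $\cos\theta>0$, it follows that $\dot\rho>0$ whenever $t\geq 2$ and $\rho$ is small. Hence Proposition \ref{Prop} applies and gives $x(t)+\ee^{2i\theta}x(t-2)\to0$.

For rational $\theta/\pi$, the $\omega$-limit set thus consists of periodic orbits with this rotational symmetry and possibly zero. Hara conjectured convergence to noncircular, star-shaped periodic orbits for large $\alpha$, and \cite{MoTa} proves that such orbits exist for seven parameter values. We do not decide which of the symmetric orbits are approached.

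\subsection{Connection to the literature}
For $f\in C^2$ with $\partial_2f\neq0$, Theorem \ref{T1} (i) is due to L\'opez-Nieto \cite{LN20,LN25}, whose proofs rest on the nesting of planar projections in \cite{MPSe}. We use none of these results. The literature on several delays and gradient systems mostly imposes the symmetry and then studies existence, multiplicity, or bifurcation; see \cite{Fei,GuYu,HeLiu,Lu,Nu}.

The closest predecessor of our method is Herz \cite{He95}. He used a Lyapunov functional to show that solutions of the scalar equation $\dot x(t)=-g(x(t-1))$, with $g$ odd and sigmoid, approach the Kaplan--Yorke orbits. Such functionals come from discrete-time neural networks \cite{Go,MaWe}, including networks with several delays \cite{He91}. The functional behind Theorem \ref{T2} (i)--(ii) belongs to this family, and we do not claim the idea.

For Theorem \ref{T1}, the main new step is to absorb an arbitrary dependence on $x(t)$ into an integrating factor of \eqref{ode}. This is analogous to the construction of Lyapunov functions for parabolic equations by Zelenyak and Matano; see \cite{FGR}. The functional \eqref{Psi} is modelled on the dual action of Clarke and Ekeland \cite{ClEk}. Theorem \ref{T2} (iii) uses the method of \L ojasiewicz \cite{Lo} and Simon \cite{Si}, and Theorem \ref{T3} uses the classical inertia argument for the discrete Lyapunov equation.

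Section \ref{S2} constructs the Lyapunov functionals and proves Proposition \ref{Prop}. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S3}, \ref{S4}, and \ref{S5}. The last section also proves Corollary \ref{Cor}.

\section{First integrals and Lyapunov functionals}\label{S2}

We first treat a single delay, then distributed delays. A function of $(u,v)$ is called \textit{symmetric} if it is even in each variable and invariant under their exchange. For $h\in\fY^+$ we put
\[
b_h(u,v):=(h(u,v),-h(v,u)),\qquad |b_h|_1:=|h(u,v)|+|h(v,u)|.
\]
We fix $a>0$ and write $Q:=[-a,a]^2$.

\begin{lemma}\label{Lintegral}
Let $h\in\fY^+$ be smooth with $\partial_2h>0$. There are symmetric functions $I\in C^0(\R^2)\cap C^1(\R^2\setminus\{0\})$ and $\mu\in C^0(\R^2\setminus\{0\})$ with $I(s,s)=|s|$, $\mu>0$, and
\begin{align}\label{gradI}
\nabla I(u,v)=\mu(u,v)\,\big(h(v,u),h(u,v)\big).
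\end{align}
In particular, $I$ is nondecreasing in $|u|$ and $|v|$. Suppose further that $|h|,|\partial_1h|\leq\Lambda$ on $Q$ and that $|b_h|_1\geq\sigma>0$ on $Q\cap\{I>\beta\}$, where $\beta>0$. Then $1/C\leq\mu\leq C$ on the latter set, with $C$ depending only on $a$, $\Lambda$, and $\sigma$.
\end{lemma}

\begin{proof}
Consider the flow of $b_h$ in $[0,\infty)^2\setminus\{0\}$. There $\dot u\geq0\geq\dot v$ and $\dot u-\dot v=|b_h|_1>0$. Follow the orbit of $(u,v)$ forward if $u\leq v$ and backward otherwise. Until it meets the diagonal, it remains in $[\min\{u,v\},\max\{u,v\}]^2$ and away from $0$. Hence it meets the diagonal transversally after a finite time $\tau$, at a point $(I,I)$. By the implicit function theorem, $I$ is smooth in the punctured quadrant, up to the axes. It is continuous at $0$ because $0\leq I\leq\max\{u,v\}$.

Since $b_h\cdot\nabla I=0$, formula \eqref{gradI} holds with a smooth $\mu$. Equality of the mixed derivatives of $I$ reads $\operatorname{div}(\mu b_h)=0$. Differentiating $I(s,s)=s$ gives $2\mu(s,s)h(s,s)=1$. Integration along the orbit yields
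\begin{align}\label{mu}
\mu=\frac{1}{2h(I,I)}\exp\int_0^\tau\operatorname{div}b_h\,\dd t>0.
\end{align}
Exchanging $u$ and $v$ reverses the flow, so it preserves $I$ and $\mu$. As $h(\cdot,0)=0$, the normal derivative of $I$ vanishes on the axes. The even extensions of $I$ and $\mu$ therefore have the stated regularity and satisfy \eqref{gradI}.

For a point of $[0,a]^2\cap\{I>\beta\}$, the whole arc to the diagonal lies in this set. Thus $|\tau|\leq a/\sigma$, $|\operatorname{div}b_h|\leq2\Lambda$, and $\sigma\leq2h(I,I)\leq2\Lambda$ in \eqref{mu}.
\end{proof}

From now on, we abbreviate $x=x(t)$ and $x_\pm=x(t\pm1)$ within formulas.

\begin{lemma}\label{Lscalar}
Let $K\in C^1(Q)$ and $M\in C^0(Q)$ be symmetric, with $\partial_2K=Mh$ for some $h\in\fY^+$. Put $\Phi(u,v):=\int_0^u\int_0^vM(r,s)\,\dd s\,\dd r$. Let $\varepsilon=\pm1$, and let $x:[-1,\infty)\to[-a,a]$ be continuous and $C^1$ on $[0,\infty)$. With $z(t):=(x(t),x(t-1))$, define
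\[
V(t):=-\varepsilon\Phi(z(t+1))+\int_t^{t+1}\big[\varepsilon\,\partial_1\Phi(z(s))\,\dot x(s)-K(z(s))\big]\dd s.
\]
Then, for $t\geq0$,
\begin{align}\label{Vscalar}
\dot V(t)=-\int_{-x_+}^{x_-}M(x,s)\,\big(\varepsilon\dot x-h(x,s)\big)\,\dd s.
\end{align}
\end{lemma}

\begin{proof}
The terms containing $\dot x_+$ cancel, which leaves
\[
\dot V=-\varepsilon\dot x\,\big[\partial_2\Phi(x_+,x)+\partial_1\Phi(x,x_-)\big]+\big[K(x,x_-)-K(x_+,x)\big].
\]
By symmetry of $M$, the first bracket is $\int_{-x_+}^{x_-}M(x,s)\,\dd s$. Since $K(x_+,x)=K(x,-x_+)$, the second is $\int_{-x_+}^{x_-}M(x,s)h(x,s)\,\dd s$.
\end{proof}

If $M\geq0$ and $\varepsilon\dot x=h(x,x_-)$, then \eqref{Vscalar} is nonpositive because $h$ is monotone. The case $M=1$ has the following vector version.

\begin{proof}[Proof of Proposition \ref{Prop}]
Put $\tilde x:=-R^{-2}x_+$, so that $H(x_+,x)=H(x,\tilde x)$. The bounded function
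\[
V(t):=-x(t+1)\cdot Rx(t)+\int_t^{t+1}\big[\dot x(s)\cdot Rx(s-1)-H(x(s),x(s-1))\big]\dd s
\]
satisfies, by \eqref{rot},
\[
-\dot V=H(x,\tilde x)-H(x,x_-)-\nabla_2H(x,x_-)\cdot(\tilde x-x_-)\geq0.
\]
The right side is integrable and uniformly continuous in $t$, so it tends to zero. Strict convexity and compactness give $\tilde x-x_-\to0$.
\end{proof}

Now assume \eqref{Heta}. By \eqref{defT}, we have $\|T\phi\|_\infty\leq C\|\phi\|_{L^1(0,2)}$, and $T:\cH\to L^\infty$ is compact by the Arzel\`a--Ascoli theorem. The Fourier modes of $\cH$ have frequencies $\omega\in\pi/2+\pi\mathbb Z$. On each mode, $T$ acts as the matrix $\hat\eta/(i\omega)$, where $\hat\eta:=\int\ee^{-i\omega s}\dd\eta(s)$. By \eqref{Heta}, the adjoint of $\hat\eta$ is $\ee^{2i\omega}\hat\eta=-\hat\eta$. Hence $T$ is self-adjoint.

For a continuous $y:[-2,\infty)\to\R^d$ and $t\geq0$, let $y^t$ be the element of $\cH$ that agrees with $y$ on $(t-2,t]$. No time shift is involved. We also write
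\[
e(t):=y(t)+y(t-2).
\]
For $0<\delta\leq2$, we then have
\begin{align}\label{increment}
y^{t+\delta}-y^t=e\ \text{ on }(t,t+\delta],\qquad y^{t+\delta}-y^t=0\ \text{ on }(t+\delta-2,t].
\end{align}

\begin{lemma}\label{Llinear}
Let $\dot x(t)=\int\dd\eta(s)\,y(t-s)$ for $t\geq0$, and define $c(t)\in\R^d$ by
\begin{align}\label{defc}
x(t)=Nc(t)+(Ty^t)(t).
\end{align}
Then $\dot c=e/2$ and
\begin{align}\label{quadratic}
\frac{\dd}{\dd t}\Big[\frac12\langle y^t,Ty^t\rangle+c(t)\cdot Nc(t)\Big]=e(t)\cdot x(t).
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be a primitive of $y$. On $[t-2,t]$ we have $\partial^{-1}y^t=Y-\frac12(Y(t)+Y(t-2))$. Therefore
\[
Nc(t)=\Big[x(t)-\int\dd\eta(s)\,Y(t-s)\Big]+\frac12N\big(Y(t)+Y(t-2)\big).
\]
The bracket is constant. This gives $\dot c=e/2$ and $\frac{\dd}{\dd t}(c\cdot Nc)=e\cdot Nc$. By \eqref{increment}, self-adjointness, and the $L^1$--$L^\infty$ bound for $T$,
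\[
\frac12\langle y^{t+\delta},Ty^{t+\delta}\rangle-\frac12\langle y^t,Ty^t\rangle=\int_t^{t+\delta}e\cdot Ty^t\,\dd s+O(\delta^2).
\]
Thus the locally Lipschitz function $\frac12\langle y^t,Ty^t\rangle$ has the continuous right derivative $e\cdot(x-Nc)$. Adding the two derivatives proves \eqref{quadratic}.
\end{proof}

\begin{lemma}\label{Lsystem}
Let $G\in C^1$ be even and convex, let $x$ solve \eqref{sys}, and put $y:=\nabla G(x)$. Then $W(t):=\Psi(y^t)-c(t)\cdot Nc(t)$ satisfies
\begin{align}\label{Wdot}
-\dot W(t)=G(-x(t))-G(x(t-2))-\nabla G(x(t-2))\cdot\big(-x(t)-x(t-2)\big)\geq0.
\end{align}
Moreover, $W(t)$ is a function of the segment $x(t+\cdot)\in\cC$ alone, and this function is bounded on bounded sets.
\end{lemma}

\begin{proof}
By Lemma \ref{Llinear}, $\dot W=G^*(y(t))-G^*(y(t-2))-e(t)\cdot x(t)$. Inserting $G^*(y)=x\cdot y-G(x)$ and $G(x)=G(-x)$ gives \eqref{Wdot}. The last claim follows from the same formula for $G^*$, from \eqref{defc}, and because $T$ commutes with translations.
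\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The integrating factor \eqref{mu} may degenerate near the equilibria of \eqref{ode}. Lemma \ref{Lsurround} shows that oscillating solutions pass outside these equilibria. Lemma \ref{Lmain} then obtains the symmetry from a first integral that vanishes near them. We write $f=\varepsilon h$ with $h\in\fY^+$ and $\varepsilon=\pm1$, and we set
\[
E(a):=\{(u,v)\in[0,a]^2:f(u,v)=f(v,u)=0\}.
\]
This set is compact and contains $0$. A function $w$ \textit{surrounds} $E(a)$ if for every $(u,v)\in E(a)$ there is a time $t$ with $|w(t)|>u$ and $|w(t-1)|>v$.

\begin{lemma}\label{Lsurround}
Let $w$ solve \eqref{dde} on $\R$, and let the range of $|w|$ be $[0,a]$ with $a>0$. Then $w$ surrounds $E(a)$.
\end{lemma}

\begin{proof}
Let $(u,v)\in E(a)$. Oddness and monotonicity give $f(u,s)=0$ for $|s|\leq v$. By evenness and the Lipschitz condition, there is a constant $\Lambda$ such that
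\begin{align}\label{gronwall}
|\dot w(t)|\leq\Lambda\,\big||w(t)|-u\big|\qquad\text{whenever }|w(t-1)|\leq v.
\end{align}
If $v=a$, then this holds at all times. Since $|w|$ takes the value $u$, Gronwall's inequality would give $|w|\equiv u$. Hence $v<a$, and likewise $u<a$. So there is an open interval on which $|w|>u$, with $|w|=u$ at an endpoint. By \eqref{gronwall} and Gronwall's inequality, $|w(t-1)|\leq v$ cannot hold throughout this interval.
\end{proof}

A \textit{limit solution} of a bounded solution $x$ is a locally uniform limit on $\R$ of translates $x(t_i+\cdot)$ with $t_i\to\infty$. Limit solutions solve \eqref{dde}. Since $\dot x$ is bounded, every such sequence of translates has a convergent subsequence, and the limit solutions form a compact connected set.

\begin{lemma}\label{Lmain}
Let $x$ solve \eqref{dde} with $|x|\leq a$, and let $w$ be a limit solution of $x$ that surrounds $E(a)$. Then $w$ satisfies \eqref{ansatz} and is periodic with minimal period \eqref{period}.
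\end{lemma}

\begin{proof}
\textit{Step 1: a first integral.} By compactness, there are $\delta>0$ and a finite set $\mathcal T\subset\R$ such that each $(u,v)\in E(a)$ satisfies
\begin{align}\label{margin}
u+2\delta\leq|w(t)|,\qquad v+2\delta\leq|w(t-1)|\qquad\text{for some }t\in\mathcal T.
\end{align}
Convolve $h$ with nonnegative mollifiers that are even in each variable, and add $v/j$. This gives smooth $h_j\in\fY^+$ with $\partial_2h_j>0$. On $Q=[-a,a]^2$, they converge uniformly to $h$ and $\partial_1h_j$ is uniformly bounded. Take $I_j$ and $\mu_j$ from Lemma \ref{Lintegral}, and define on $Q$
\[
k_j:=\max\{I_j-\beta_j,0\},\qquad\beta_j:=\max_{(u,v)\in E(a)}I_j(u+\delta,v+\delta)\geq\delta.
\]
By monotonicity of $I_j$, the function $k_j$ vanishes at all points of $[0,a]^2$ within distance $\delta$ of $E(a)$. On the rest of $[0,a]^2$, $|b_h|_1$ has a positive lower bound. Together with Lemma \ref{Lintegral}, this gives $\sigma,C>0$ such that, for all large $j$,
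\begin{align}\label{uniform}
|b_{h_j}|_1\geq\sigma\quad\text{and}\quad 1/C\leq\mu_j\leq C\qquad\text{on }\{k_j>0\}.
\end{align}
By \eqref{gradI}, the $k_j$ are uniformly Lipschitz. Along a subsequence, they converge uniformly to a symmetric function $k\geq0$ with $k(0)=0$. We record four properties.
\begin{enumerate}
\item[(a)] On $\{k>0\}$ we have $b_h\neq0$, and hence $u\,h(v,u)+v\,h(u,v)>0$.
\item[(b)] $k$ is constant along solutions of \eqref{ode} in $Q$.
\item[(c)] On $\{k>0\}$, the function $k$ increases strictly along rays from $0$. It also increases strictly with $|v|$ where $k>0$ and $h(u,v)\neq0$.
\item[(d)] $k(w(t),w(t-1))>0$ for some $t\in\mathcal T$.
\end{enumerate}
Property (a) follows from \eqref{uniform}. For (b), the $C^1$ function $K_j:=k_j^2/2$ has derivative $\varepsilon\nabla K_j\cdot(b_h-b_{h_j})$ along solutions of \eqref{ode}, and this tends to zero uniformly. For (c), let $z\leq z'$ componentwise in $[0,a]^2$, with $k(z)>0$. Integrating \eqref{gradI} over the segment from $z$ to $z'$ and letting $j\to\infty$ gives
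\[
k(z')-k(z)\geq\frac1C\int_{[z,z']}h(v,u)\,\dd u+h(u,v)\,\dd v,
\]
which implies (c). For (d), let $(u,v)$ realize the maximum $\beta_j$. For $\delta<s\leq2\delta$, the function $k_j(u+s,v+s)$ is positive, so its derivative is at least $\sigma/C$. By \eqref{margin} and monotonicity, $\max_{t\in\mathcal T}k_j(w(t),w(t-1))\geq\sigma\delta/C$. This bound passes to the limit.

\textit{Step 2: reduction to the plane.} We apply Lemma \ref{Lscalar} to $x$, with $h_j$, $K_j$, and $M_j:=k_j\mu_j$. Here $M_j=0$ near the origin. By \eqref{uniform}, the resulting functionals are bounded uniformly in $j$ and $t$. Since $\varepsilon\dot x=h(x,x_-)$, there is a constant $C'$ such that, for all $\tau>0$ and all large $j$,
\[
\int_0^\tau\int_{-x_+}^{x_-}M_j(x,s)\,\big(h(x,x_-)-h_j(x,s)\big)\,\dd s\,\dd t\leq C'.
\]
For fixed $\tau$, replacing $h_j$ by $h$ causes an error that vanishes as $j\to\infty$. After this replacement, the oriented inner integral is the integral of a nonnegative function, so we may use $M_j\geq k_j/C$. Letting first $j\to\infty$ and then $\tau\to\infty$, we find that
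\[
D[x](t):=\int_{-x_+}^{x_-}k(x,s)\,\big(h(x,x_-)-h(x,s)\big)\,\dd s\geq0
\]
is integrable over $[0,\infty)$. Hence $D[w]\equiv0$.

Put $z(t):=(w(t),w(t-1))$ and note that $k(w,-w_+)=k(z(t+1))$. The integrand of $D[w](t)$ is continuous and has one sign, so it vanishes at $s=-w_+$. Therefore
\begin{align}\label{reverse}
\dot w=f(w,w_-)=f(w,-w_+)\qquad\text{whenever }k(z(t+1))>0.
\end{align}
In other words, $z$ solves \eqref{ode} on the open set of times where $k(z)>0$. This set is nonempty by (d), and $k(z)$ is constant on each of its components by (b). By continuity, the set is $\R$ and $k(z)\equiv\kappa>0$.

\textit{Step 3: the symmetry.} Both $w_-$ and $-w_+$ now solve the scalar ODE $\dot v=-f(v,w(t))$, whose right side is locally Lipschitz in $v$. It suffices to show that they agree once. By (a), $w$ is nonconstant, so we can pick $t$ with $\dot w(t)\neq0$. By \eqref{reverse}, $h(w,w_-)=h(w,-w_+)\neq0$ at this time, so $w_-$ and $-w_+$ have the same sign. Moreover, $k(w,w_-)=\kappa=k(w,-w_+)$. By (c), they are equal. This proves \eqref{ansatz}.

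\textit{Step 4: the minimal period.} Let $\varphi(t)$ be a continuous polar angle of $z(t)=(u,v)$. By \eqref{ode} and (a),
\[
|z|^2\dot\varphi=-\varepsilon\big(u\,h(v,u)+v\,h(u,v)\big)
\]
is nonzero and has the sign of $-\varepsilon$. By (c), the level set $\{k=\kappa\}$ meets each ray at most once. Thus $z$ and $\dot\varphi$ are determined by $\varphi$ modulo $2\pi$. Every full turn therefore takes the same time $p$, which is the minimal period of $w$.

By \eqref{ansatz}, $z(t+1)=(-v,u)$. Hence $\varphi(t+1)-\varphi(t)=\pi/2+2\pi m$ for a fixed $m\in\mathbb Z$, and $4=|4m+1|\,p$. If $\varepsilon=1$, then $m=-n\leq-1$. If $\varepsilon=-1$, then $m=n-1\geq0$. This is \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A solution is monotone on every interval where $x(t-1)$ keeps its sign. In particular, a periodic solution $x$ has zeros. It is also a limit solution of itself. Part (i) follows from Lemmata \ref{Lsurround} and \ref{Lmain} with $a=\max|x|$.

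For (ii), let $x$ be bounded and not convergent. Then $x$ has arbitrarily large zeros, and $a_0:=\limsup_{t\to\infty}|x(t)|>0$. We must show that all limit solutions satisfy \eqref{ansatz}.

Let $(t_0,t_1)\subset(0,\infty)$ be a component of $\{x\neq0\}$. If $t_1>t_0+1$, then $x$ is monotone on $[t_0+1,t_1]$ and vanishes at $t_1$. In any case, $|x|$ attains its maximum over the component within time $1$ of $t_0$. Choosing components whose maxima tend to $a_0$, we obtain a limit solution $w_0$ such that $|w_0|$ has range $[0,a_0]$. By Lemma \ref{Lsurround}, $w_0$ surrounds $E(a_0)$, so $E(a_0)\subset[0,a_0)^2$. By compactness, $E(a)=E(a_0)$ for some $a>a_0$. After shifting time, we have $|x|\leq a$.

Let $\Sigma$ be the set of limit solutions that surround $E(a)$. It contains $w_0$, it is relatively open by \eqref{margin}, and its elements satisfy \eqref{ansatz} by Lemma \ref{Lmain}.

Suppose first that $E(a)=\{0\}$. A limit solution $w\notin\Sigma$ then has $w\,w_-\equiv0$. Hence $(w^2)^{\displaystyle\cdot}=2wf(w,w_-)\equiv0$, so $w$ is constant. Thus $w\equiv0$, which satisfies \eqref{ansatz}.

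Suppose now that $E(a)\neq\{0\}$, and let $w$ be a limit of elements $w_i\in\Sigma$. Then $w$ satisfies \eqref{ansatz} and the convergence is uniform. As each $w_i$ surrounds $E(a)$, we have $E(a)\subset[0,a']^2$ with $a':=\max|w|$. In particular $a'>0$, and Lemma \ref{Lsurround} gives $w\in\Sigma$. So $\Sigma$ is closed. By connectedness, it contains all limit solutions.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Parts (i) and (ii) follow directly from Lemma \ref{Lsystem}. Part (iii) needs a gradient inequality for $\Psi$ on $\cX:=\cH\cap L^\infty$. We derive it by Simon's reduction \cite{Si} from the following theorem of \L ojasiewicz \cite{Lo}. If $\gamma$ is real analytic near $0$ in a finite-dimensional space, then $|\gamma(\zeta)-\gamma(0)|^\vartheta\leq C|\nabla\gamma(\zeta)|$ near $0$, for some $\vartheta\in[1/2,1)$ and $C>0$. In this section, $C$ may change from line to line.

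\begin{lemma}\label{Lloj}
In the setting of Theorem \ref{T2} (iii), let $x^*\in\cH$ solve \eqref{sys} and put $y^*:=\nabla G(x^*)$. Write $\Psi'(\phi):=\nabla G^*(\phi)-T\phi$. There is a $\vartheta\in[1/2,1)$ such that
\[
|\Psi(\phi)-\Psi(y^*)|^\vartheta\leq C\|\Psi'(\phi)\|\qquad\text{for all }\phi\in\cX\text{ with }\|\phi-y^*\|_\infty\text{ small}.
\]
\end{lemma}

\begin{proof}
The map $\nabla G^*=(\nabla G)^{-1}$ is analytic near the compact range of $y^*$. Hence $\Psi$ and $\Psi'$ are analytic near $y^*$ in $\cX$, and $\Psi'(y^*)=0$. The derivative of $\Psi'$ at $y^*$ is $A=B^{-1}-T$. On both $\cH$ and $\cX$, it is a compact perturbation of an isomorphism, with the same finite-dimensional kernel $Z$. Let $P$ be the orthogonal projection onto $Z$. Since $A$ is self-adjoint, $A+P$ is injective, and so it is an isomorphism of both spaces.

Thus $F(\phi):=\Psi'(\phi)+P(\phi-y^*)$ has an analytic local inverse in $\cX$. On a small ball about $y^*$ in $\cX$, the derivative of $F$ is also close to $A+P$ as an operator on $\cH$. On this ball, $F$ is therefore bi-Lipschitz and $\Psi'$ is Lipschitz for the norm of $\cH$.

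Put $\zeta:=P(\phi-y^*)$ and $\tilde\phi:=F^{-1}(\zeta)$. Since $F(\phi)-F(\tilde\phi)=\Psi'(\phi)$, we obtain in turn
\[
\|\phi-\tilde\phi\|\leq C\|\Psi'(\phi)\|,\quad\|\Psi'(\tilde\phi)\|\leq C\|\Psi'(\phi)\|,\quad|\Psi(\phi)-\Psi(\tilde\phi)|\leq C\|\Psi'(\phi)\|^2.
\]
The analytic function $\gamma:=\Psi\circ F^{-1}|_Z$ satisfies $|\nabla\gamma(\zeta)|\leq C\|\Psi'(\tilde\phi)\|$. \L ojasiewicz's theorem gives $|\Psi(\tilde\phi)-\Psi(y^*)|^\vartheta\leq C\|\Psi'(\phi)\|$. The lemma follows because $2\vartheta\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Along a periodic solution, $W$ is periodic and nonincreasing, so \eqref{Wdot} vanishes identically. Strict convexity gives (i). If $G$ is only convex, then $G$ touches its tangent plane at $x(t-2)$ also at $-x(t)$. The two gradients then agree, so $e\equiv0$, and \eqref{sys} shows that $x(t)+x(t-2)$ is constant. This proves the claim in Remark \ref{Rconvex}.

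Along a bounded solution, $W$ is bounded. So \eqref{Wdot} is integrable and uniformly continuous, and it tends to zero. Strict convexity and compactness give (ii).

For (iii), we first bound the gradient by the dissipation. Put $J_m:=[4m-4,4m]$ and $\Delta_m:=\|e\|_{L^2(J_m)}$. By (ii), $\Delta_m\to0$. The Hessian of $G$ is bounded and uniformly positive on a ball about $0$ containing the solution. Hence $|x(s)+x(s-2)|$ and $|e(s)|$ are comparable, and \eqref{Wdot} gives
\begin{align}\label{descent}
\Delta_{m+1}^2\leq C\big(W(4m)-W(4m+4)\big).
\end{align}
For $s\in J_m$, formula \eqref{increment} and $\dot c=e/2$ give
\begin{align}\label{steps}
\|y^s-y^{4m}\|\leq2\Delta_m,\qquad|c(s)-c(4m)|\leq\Delta_m.
\end{align}
By \eqref{defc}, it follows that $|x(s)-Nc(4m)-(Ty^{4m})(s)|\leq C\Delta_m$ on $J_m$. We use this at $s$ and $s-2$. The terms with $T$ cancel in the sum, so $|c(4m)|\leq C(|e(s)|+\Delta_m)$ for $s\in[4m-2,4m]$. Integrating over $s$, we conclude that
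\begin{align}\label{gradbound}
|c(4m)|+\sup_{J_m}|x-Ty^{4m}|\leq C\Delta_m,\qquad\text{and hence}\qquad\|\Psi'(y^{4m})\|\leq C\Delta_m.
\end{align}

Choose integers $m_i\to\infty$ such that $x(4m_i+\cdot)$ converges locally uniformly to a solution $x^*$. By (ii), $x^*\in\cH$. With $y^*:=\nabla G(x^*)$, we have $y^{4m_i}\to y^*$ in $\cX$. Thus $W_m:=W(4m)-\Psi(y^*)$ decreases to $0$. Since $x^*=Ty^*$, the bound \eqref{gradbound} also gives
\begin{align}\label{supbound}
\sup_{J_m}|x-x^*|\leq C\big(\Delta_m+\|y^{4m}-y^*\|\big).
\end{align}
Hence there is a $\delta>0$ such that Lemma \ref{Lloj} applies to $y^{4m}$ whenever $m$ is large and $\|y^{4m}-y^*\|<\delta$. For such $m$, the lemma and \eqref{gradbound} yield $W_m^\vartheta\leq C\Delta_m$. By \eqref{descent} and the concavity of $s\mapsto s^{1-\vartheta}$,
\[
\Delta_{m+1}^2\leq CW_m^\vartheta\big(W_m^{1-\vartheta}-W_{m+1}^{1-\vartheta}\big)\leq C\Delta_m\big(W_m^{1-\vartheta}-W_{m+1}^{1-\vartheta}\big).
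\]
Consequently, $2\Delta_{m+1}\leq\Delta_m+C(W_m^{1-\vartheta}-W_{m+1}^{1-\vartheta})$. Suppose that $\|y^{4m}-y^*\|<\delta$ for $m_i\leq m<l$. Summing over these $m$ and using \eqref{steps}, we get
\[
\|y^{4l}-y^*\|\leq\|y^{4m_i}-y^*\|+2\Delta_{m_i}+CW_{m_i}^{1-\vartheta}.
\]
The right side tends to zero as $i\to\infty$. Once it is less than $\delta$, the estimate holds for all $l\geq m_i$ by induction. Thus $y^{4l}\to y^*$ in $\cH$, and \eqref{supbound} proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

The linearized equation has a quadratic Lyapunov functional. We compute its index in two ways: from its formula, and from the spectral decomposition of $L$.

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} (i), $x^*\in\cH$, so $B$ has period $2$. The operator $A$ is self-adjoint because $T$ is. The number $m^-(A)$ is finite because $B^{-1}$ is uniformly positive and $T$ is compact.

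Let $\xi$ solve \eqref{lin} with initial condition $\psi\in\cC$. Lemma \ref{Llinear}, applied to $\xi$ and $y:=B\xi$, gives
\begin{align}\label{qdot}
\frac{\dd}{\dd t}\Big[\frac12\langle y^t,Ay^t\rangle-c\cdot Nc\Big]=-\frac12\big(\xi(t)+\xi(t-2)\big)\cdot B(t)\big(\xi(t)+\xi(t-2)\big).
\end{align}
The value of the bracket at $t=0$ is a continuous quadratic form $q(\psi)$ on $\cC$. Integrating \eqref{qdot} over $[0,2]$ yields
\begin{align}\label{stein}
q(L\psi)-q(\psi)=-\frac12\|L\psi+\psi\|_B^2,\qquad\|\psi\|_B^2:=\int_{-2}^0\psi\cdot B\psi\,\dd t.
\end{align}

The pairs $(\psi,\psi(0))$ with $\psi\in\cC$ are dense in $L^2([-2,0],\R^d)\times\R^d$. By \eqref{defc}, the injective map $\psi\mapsto(y^0,c(0))$ therefore has dense range in $\cH\times\R^d$. A finite-dimensional negative definite subspace remains negative definite after a small perturbation of its basis. So the largest dimension of a subspace of $\cC$ on which $q$ is negative definite equals $m^-(A)+m^+(N)$.

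The operator $L$ is compact. Let $\cC=\cC^{\mathrm u}\oplus\cC^{\mathrm c}\oplus\cC^{\mathrm s}$ be the splitting by its spectrum outside, on, and inside the unit circle. On $\cC^{\mathrm s}$ we have $L^j\psi\to0$, so \eqref{stein} gives $q\geq0$. On $\cC^{\mathrm u}$ we have $L^{-j}\psi\to0$, so $q(\psi)\leq-\frac12\|\psi+L^{-1}\psi\|_B^2$. Hence $q$ is negative definite on $\cC^{\mathrm u}$.

It remains to examine $\cC^{\mathrm c}$. Identity \eqref{stein} extends to the Hermitian forms on the complexification. If $L\psi=\lambda\psi$ with $|\lambda|=1$ and $\psi\neq0$, then its left side vanishes, so $\lambda=-1$. Next, $L\psi=-\psi$ holds if and only if $\xi$ extends to an element of $\cH$ with $\xi=TB\xi$. In that case $Ay^0=0$ and $c(0)=0$. Conversely, each $\phi\in\ker A$ gives such a solution $\xi=T\phi=B^{-1}\phi$. Thus $\ker(L+\mathrm{Id})$ has dimension $\dim\ker A$, and its elements $\psi$ satisfy $q(\chi+\psi)=q(\chi)$ for all $\chi\in\cC$.

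If $L\chi=-\chi+\psi$ for such a $\psi$, then $q(L\chi)=q(\chi)$, and \eqref{stein} forces $\psi=0$. Therefore $-1$ is semisimple and $\cC^{\mathrm c}=\ker(L+\mathrm{Id})$. It follows that $q\geq0$ on $\cC^{\mathrm c}\oplus\cC^{\mathrm s}$. So the largest dimension of a negative definite subspace also equals $\dim\cC^{\mathrm u}=i(x^*)$. This proves \eqref{index}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The growth condition gives $G(x)=o(|x|^2)$. Hence, for every $r>0$, there is a $C_r$ with $G^*(y)\geq r|y|^2-C_r$, and so $\Psi(\phi)\geq\|\phi\|^2-C$. Since $W$ is nonincreasing and $N$ is negative definite, $\|y^t\|$ and $|c(t)|$ are bounded along every solution. By \eqref{defc}, so is $x(t)$.

The functional $\Psi:\cH\to(-\infty,\infty]$ is coercive. It is weakly lower semicontinuous because $G^*$ is convex and lower semicontinuous and $T$ is compact. Let $\phi$ be a minimizer and put $x^*:=T\phi$. Comparing $\phi$ with $\phi+s(\psi-\phi)$ as $s\downarrow0$, and using convexity of $G^*$, we see that $\phi$ minimizes $\psi\mapsto\int_0^2(G^*(\psi)-\psi\cdot x^*)\,\dd t$. The equality case of Fenchel's inequality gives $\phi=\nabla G(x^*)$. Thus $x^*\in\cH$ solves \eqref{sys}.

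The second variation of $\Psi$ at $\phi$ is nonnegative in all bounded directions, so $m^-(A)=0$. By \eqref{index}, $i(x^*)=0$. If $i(0)>0$, then $x^*\neq0$, and $x^*$ is nonconstant by \eqref{ansatz}.
\end{proof}

\end{document}
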